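\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Miyawaki's $F_{12}$ conjecture and the integral octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F27}
\begin{abstract}
We determine the spinor $L$--function of the Siegel cusp form of degree $3$ and weight $12$ by counting neighbours of the lattice $E_8$. The proof uses neither Ikeda lifts nor computed Fourier coefficients.
\end{abstract}
\maketitle

\section{Introduction}
In 1992 Miyawaki \cite{Mi92} computed the first Hecke eigenvalues of a generator $F_{12}$ of the one-dimensional space of Siegel cusp forms of degree $3$ and weight $12$. They led him to conjectural factorizations of its standard and spinor $L$--functions. Ikeda \cite{Ik06} proved the first by restricting one of his lifts \cite{Ik01} of degree $4$. Heim \cite{He12} combined this result with the Fourier--Jacobi expansion of the same lift and proved the second. We give a direct proof of Heim's theorem.

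\medskip
\noindent{\bf Theorem.} {\it Let $\Delta$ and $g_{20}$ be the normalized elliptic cusp forms of level one and weights $12$ and $20$. The spinor $L$--function of $F_{12}$ is}
\begin{equation}\label{main}
L(s,F_{12})=L(s-9,\Delta)\,L(s-10,\Delta)\,L(s,\Delta\otimes g_{20}).
\end{equation}

The idea is as follows. By triality, $E_8$-lattices come in triples, linked by octonion multiplication. We sum a polynomial $P$ over the triples of roots with $x_1x_2=x_3$. If $x_1$, $x_2$ or $x_3$ is held fixed, then $P$ is harmonic of degree $8$, $8$ or $16$ in the remaining variable. Its theta series is therefore a multiple of $\Delta$, $\Delta$ or $g_{20}$. One counting lemma then gives the Hecke eigenvalues of the sum, and a positivity argument transfers them to $F_{12}$.

Apart from classical facts on octonions, lattices and theta series, we quote only Rallis's form of the Eichler commutation relation and the Satake transforms of two neighbour operators. Both are stated in Section 3. Miyawaki's conjecture on the standard $L$--function is not assumed, and follows from the same argument.

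\section*{Acknowledgements}
\noindent
The idea of replacing an Ikeda lift by triality on $E_8$-lattices is due to Chenevier and Lannes \cite[\S 5.4]{CL19}, who applied it to the Schottky form. The remarks at the end of the paper describe this and other related work.

\section{Coxeter's octonions and Kneser's neighbours}
Let $V_1,V_2,V_3$ be three copies of the real division algebra of octonions, with norm $N$ and bilinear form $(x,y)=N(x+y)-N(x)-N(y)$. Throughout, $\{i,j,k\}=\{1,2,3\}$. For $x\in V_i$ and $y\in V_{i+1}$ (indices modulo $3$), both $xy$ and $yx$ will denote the conjugate of the octonion product of $x$ by $y$, regarded as an element of $V_{i+2}$. For $x\in V_i$, $y\in V_j$, $z\in V_k$ we then have
\begin{equation}\label{tri}
x(xy)=N(x)y,\qquad N(xy)=N(x)N(y),\qquad (xy,z)=(y,xz).
\end{equation}
Thus $V_j\oplus V_k$ is a module for the Clifford algebra of $V_i$. The group $G\subset\prod \mathrm{SO}(V_i)$ preserving the product is $\mathrm{Spin}(8)$. It maps onto each $\mathrm{SO}(V_i)$, and $V_j,V_k$ are the corresponding half-spin representations \cite[\S 35]{KMRT}.

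Let $\LL$ be the set of triples $L=(L_1,L_2,L_3)$ of even unimodular lattices $L_i\subset V_i$ with $L_iL_j\subset L_k$. Three copies of Coxeter's integral octonions \cite{Co46} form such a triple.

Fix a prime $p$. Let $m$ be $p$ or $p^2$, and put $R=\Z/m$. A vector is \emph{primitive} if it is not divisible by $p$. A \emph{line} in $L_i/m$ is the span of a primitive vector, and a \emph{Lagrangian} is a direct summand of rank $4$ on which $N$ vanishes. The $m$-\emph{neighbours} of $L_i$ are the even unimodular lattices $M$ with $L_i/(L_i\cap M)\simeq R$. They correspond bijectively to the isotropic lines in $L_i/m$ \cite[\S 3.1]{CL19}: one chooses a generator $w\in L_i$ with $m^2\mid N(w)$ and forms
\[
L_i^w=\{x\in L_i: (x,w)\equiv 0 \bmod m\}+\Z\,w/m .
\]

\begin{lemma}\label{lat}
Let $L\in\LL$, let $S=L_j\oplus L_k$, and let $w$ be as above.
\begin{itemize}
\item[(a)] The multiplications by elements of $L_i$ generate $\mathrm{End}(S)$. Every even unimodular lattice in $V_i$ belongs to exactly one triple in $\LL$, and $G$ is transitive on $\LL$.
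\item[(b)] $A_j(w):=\{y\in L_j/m: wy=0\}$ is a Lagrangian.
\item[(c)] Let $L^w\in\LL$ be the triple containing $L_i^w$. Then $\sqrt m\,L_j^w$ is the inverse image of $A_j(w)$ in $L_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Modulo any prime, the Clifford algebra of $L_i$ is simple of dimension $16^2$, while $S$ has rank $16$. This gives the first claim. Hence every lattice in $V_j\oplus V_k$ stable under $L_i$ is a real multiple of $S$, which gives uniqueness. Existence and transitivity hold because $\mathrm{SO}(V_i)$ is transitive on even unimodular lattices.

(b) Choose $w'\in L_i/m$ with $(w,w')=1$. Then $s=w(w's)+w'(ws)$ for $s\in S/m$. So the kernel of $w$ on $S/m$ equals its image and is a direct summand. By \eqref{tri}, $N$ vanishes on the image, and the orthogonal complement of the image is the kernel.

(c) The inverse image of this kernel is $wS+mS$, of index $m^8$ in $S$. It is stable under $w/m$. It is also stable under each $x\in L_i$ with $m\mid(x,w)$, since $x(ws)=(x,w)s-w(xs)$. By (a) it is a multiple of $L_j^w\oplus L_k^w$, and the index shows that the factor is $\sqrt m$.
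\end{proof}

We recall the usual model of the spinors. Let $y\in L_j/m$ be primitive and isotropic, and let $A^*$ be a Lagrangian complement to $A=A_i(y)$. The map
\begin{equation}\label{fock}
{\textstyle\bigwedge} A^*\longrightarrow S/m,\qquad \omega\longmapsto\omega y,
\end{equation}
is surjective by (a), hence bijective. Under it $A$ acts by contraction. In particular, only the multiples of $y$ are killed by $A$.

\begin{lemma}\label{count}
Let $y\in L_2$ and $z\in L_3$ be primitive of norm $m$. Let $c$ be the largest integer dividing $yz$ in $L_1$, so that $c\mid m$. The number $n(y,z)$ of isotropic lines $Rw\subset L_1/m$ with $wy=0$ and $wz=0$ is $c^2$ if $c<m$, and $m^2(1+p^{-1}+p^{-2})$ if $c=m$.
\end{lemma}

\begin{proof}
We work modulo $m$ and use \eqref{fock} with $A=A_1(y)$. The vector $v=yz$ kills $y$ and $z$. Write $z=(\omega_1+\omega_3)y$ with $\omega_r\in\bigwedge^rA^*$. The linear form $\omega\mapsto(\omega y,y)$ on the even part of $\bigwedge A^*$ is surjective, and by \eqref{tri} it vanishes in degrees $0$ and $2$. It therefore identifies $\bigwedge^4A^*$ with $R$, and so $\bigwedge^3A^*$ with $A$. For $x\in A^*$ we have $(x,v)=(xz,y)=x\wedge\omega_3$, so $\omega_3$ corresponds to $v$. Hence $w\in A$ kills $z$ if and only if
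\[
\omega_1(w)=0\quad\text{and}\quad w\wedge v=0 .
\]
If $c=1$, the only such line is $Rv$. If $c>1$, then $p$ divides $\omega_3$, so $\omega_1$ is primitive. Its kernel is a free summand of rank $3$ containing $v$. For $c=m$ all points of the corresponding plane $\mathbb P^2(R)$ are solutions. For $c<m$ the solutions are the $c^2$ points lying over the point $v/c$ of $\mathbb P^2(\Z/(m/c))$.
\end{proof}

For a continuous function $\psi$ on $\LL$ put
\[
(T_i(m)\psi)(L)=\sum_w\psi(L^w),
\]
the sum being over the isotropic lines in $L_i/m$. The neighbour relation is symmetric and $G$-invariant. So these operators are self-adjoint for the scalar product $\langle\psi,\psi'\rangle=\int_G\psi(gL)\overline{\psi'(gL)}\,dg$.

We now construct an eigenfunction. Choose an orthogonal basis $e_1,\dots,e_8$ of $V_3$ with $N(e_r)=1$. The vectors
\[
\zeta_r=\tfrac12(e_r+\sqrt{-1}\,e_{r+3})\qquad(r=1,2,3)
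\]
span a totally isotropic subspace $U$ of $V_3\otimes\C$. Let $Q$ be its stabilizer, a parabolic subgroup of the complexification $G_\C$. In each of $V_1\otimes\C$ and $V_2\otimes\C$ the vectors killed by $U$ form a line. These are the highest weight lines, of weights $(\frac12,\frac12,\frac12,\pm\frac12)$. Let $u_1$ span the first. The isometry $\sigma:V_1\to V_2$ given by $\sigma x=e_1(e_2(e_3x))$ satisfies $\zeta_r(\sigma x)=e_1(e_2(e_3(\bar\zeta_rx)))$, where the bar denotes complex conjugation. Hence
\[
u_2=\sigma\bar u_1
\]
spans the second line. By the weights, $q\in Q$ acts on $u_1\otimes u_2$ through $\det(q|U)$. We have $N(u_1)=N(u_2)=0$ by \eqref{tri}. Also $u_1u_2=0$, because $Q$ stabilizes no line in $V_3\otimes\C$.

Let $X$ be the set of triples $x=(x_1,x_2,x_3)$ with $x_i\in V_i$, $N(x_i)=1$ and $x_ix_j=x_k$. Any two coordinates can be chosen freely and determine the third. Put
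\[
P(x)=(x_1,u_1)^8(x_2,u_2)^8 .
\]
For fixed $x_i$, this is a spherical harmonic in $x_j$, of degree $8$ if $i=1,2$ and of degree $16$ if $i=3$. Indeed, $x_j\mapsto x_k$ is a linear isometry, so one value of $j$ suffices, and the cases $i=1,2$ are clear. For $i=3$ we have $P=(x_2,x_3u_1)^8(x_2,u_2)^8$. Here $x_3u_1$ and $u_2$ are isotropic, and $(x_3u_1,u_2)=(x_3,u_1u_2)=0$.

For an even unimodular lattice $M\subset V_j$, let $M(n)$ be the set of vectors of norm $1$ in $n^{-1/2}M$. A theta series of $M$ with harmonic coefficients of degree $8$ or $16$ is a cusp form of weight $12$ or $20$, hence a multiple of $\Delta$ or $g_{20}$. Rescale the Fourier coefficients of these forms by
\[
a_1(n)=a_2(n)=n^{-4}a_\Delta(n),\qquad a_3(n)=n^{-8}a_{g_{20}}(n).
\]
Then for every fixed $x_i$,
\begin{equation}\label{hecke}
\sum_{x_j\in M(n)}P(x)=a_i(n)\sum_{x_j\in M(1)}P(x).
\end{equation}
We write $a_i=a_i(p)$, so that $a_i(p^2)=a_i^2-p^3$.

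Define functions on $\LL$ by
\[
\Phi(n_1,n_2,n_3)(L)=\sum_{\substack{x\in X\\ x_i\in L_i(n_i)\ (i=1,2,3)}}P(x),\qquad \phi=\Phi(1,1,1).
\]
If $n_i=n_jn_k$, the condition on $x_i$ follows from the other two. Applying \eqref{hecke} twice, we get
\begin{equation}\label{prod}
\Phi(n_1,n_2,n_3)=a_j(n_k)\,a_k(n_j)\,\phi\qquad\text{if } n_i=n_jn_k .
\end{equation}

\begin{theorem}\label{eigen}
We have $T_i(p)\phi=\ell_i\phi$, where $\ell_i=a_ja_k+(p+p^2)a_i$.
\end{theorem}

\begin{proof}
The only property of $P$ we use is \eqref{hecke}, so by symmetry we may take $i=1$. By Lemma \ref{lat}(c),
\begin{equation}\label{unfold}
(T_1(m)\phi)(L)=\sum_{y,z}n(y,z)\,P\Big(\frac{yz}{m},\frac{y}{\sqrt m},\frac{z}{\sqrt m}\Big).
\end{equation}
Here $y\in L_2$ and $z\in L_3$ run over all vectors of norm $m$, and $n(y,z)$ counts the isotropic lines in $L_1/m$ that kill both. For $m=p$ these vectors are primitive. By Lemma \ref{count}, $n(y,z)$ is $1+p+p^2$ if $p\mid yz$, and $1$ otherwise. Thus
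\[
T_1(p)\phi=\Phi(p^2,p,p)+(p+p^2)\,\Phi(1,p,p),
\]
and \eqref{prod} applies to both terms.
\end{proof}

Next we pass to Siegel modular forms. For $z=(z_1,z_2,z_3)\in V_3^3$, let $B(z)$ be the Gram matrix $((z_r,z_s))$ and put $D(z)=\det((z_r,\zeta_s))^8$. The series
\[
\theta_L(Z)=\sum_{z\in L_3^3}D(z)\exp\big(\pi\sqrt{-1}\,\mathrm{tr}(B(z)Z)\big)
\]
is a cusp form of degree $3$, weight $12$ and level one \cite[Ch.~III]{Fr83}. So it is a multiple of $F_{12}$. Let $f(L)$ be its Fourier coefficient at $B=2\cdot 1_3$, that is, the sum of $D(z)$ over the orthogonal triples $z$ in $L_3(1)$.

\begin{lemma}\label{pos}
We have $\langle\phi,f\rangle>0$.
\end{lemma}

\begin{proof}
We have $\phi=h_1h_2$ with $h_i(L)=\sum_{x\in L_i(1)}(x,u_i)^8$. In suitable orthonormal coordinates, $u_i$ is a multiple of $(1,\sqrt{-1},0,\dots,0)$. For the roots $\xi$ of the usual model of $E_8$, the numbers $(\xi_1+\sqrt{-1}\,\xi_2)^8$ are nonnegative and not all zero. So $h_1,h_2\neq0$. These functions are real analytic and $G$ is connected, hence $\phi\ne0$.

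Let $\mathcal P$ be the space of polynomial functions $\psi$ on $G_\C$ with
\[
\psi(qg)=\det(q|U)^{-8}\psi(g)\qquad(q\in Q).
\]
Put $e=(e_1,e_2,e_3)$. The functions $g\mapsto\phi(gL)$ and $g\mapsto D(ge)$ on $G$ extend to elements of $\mathcal P$. Let $K\simeq\mathrm{Spin}(5)$ be the stabilizer of $e$ in $G$. We claim that an element of $\mathcal P$ is determined by its restriction to $K$. If $D(ge)\neq0$, then $g^{-1}U$ has a basis $e_r+\sqrt{-1}\,v_r$ ($r=1,2,3$) with $v_r\in e^\perp\otimes\C$. By isotropy, the $v_r$ are orthogonal and of norm $1$. Witt's theorem gives $g^{-1}U\in K_\C U$, that is, $g\in QK_\C$. Thus $QK_\C$ is dense in $G_\C$. As $K$ is Zariski dense in $K_\C$, the claim follows.

Suppose that $e_1,e_2,e_3\in L_3$. Then $\sigma L_1=L_2$, so $h_2(L)=\overline{h_1(L)}$ and $\phi(L)\ge0$. The same holds for $\kappa L$ with $\kappa\in K$. By the claim, $\phi(\kappa L)$ is not identically zero, so $c_L=\int_K\phi(\kappa L)\,d\kappa$ is positive. Moreover
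\[
\int_K\phi(g\kappa L)\,d\kappa=c_L\,D(ge),
\]
since both sides lie in $\mathcal P$ and agree on $K$. With $K$ of volume one, this gives
\[
\int_G\phi(gL)\overline{D(ge)}\,dg=c_L\int_G|D(ge)|^2\,dg>0 .
\]
The group $G$ is transitive on orthogonal triples of vectors of norm $1$ in $V_3$. Hence $\int_G\phi(gL)\overline{D(gz)}\,dg>0$ for every $L$ and every orthogonal triple $z$ in $L_3(1)$. Such triples exist, and we sum over them.
\end{proof}

In particular $f\neq0$, and we can normalize $F_{12}$ so that
\begin{equation}\label{theta}
\theta_L=f(L)\,F_{12}\qquad(L\in\LL).
\end{equation}

Let $T(p)$ be the Hecke operator of $\mathrm{diag}(1_3,p1_3)$, in the usual normalization \cite{He12}. Suppose that a form $F$ of degree $3$ and weight $12$ has Fourier coefficients $b(B)$, where $B$ is viewed as a bilinear form on $\Q^3$. The standard coset representatives \cite[Ch.~IV]{Fr83} show that $F|T(p)$ has the coefficients
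\begin{equation}\label{Tp}
\sum_{\Z^3\subset\Omega\subset p^{-1}\Z^3}p^{9t+t(t-1)/2}\,b(pB|_\Omega),\qquad p^t=[\Omega:\Z^3].
\end{equation}
The next lemma is a case of Eichler's commutation relation (cf.\ \cite{Fr82}). We include the proof because the constant matters.

\begin{lemma}\label{eichler}
We have $2\,\theta_L|T(p)=p^{12}\sum_w\theta_{L^w}$, where the sum is over the isotropic lines of both $L_1/p$ and $L_2/p$.
\end{lemma}

\begin{proof}
By \eqref{fock}, the map $w\mapsto A_3(w)$ from these lines to the Lagrangians of $L_3/p$ is injective. Both sets have $2(1+p)(1+p^2)(1+p^3)$ elements, so it is bijective.

On either side, the coefficient at $B$ is a weighted sum of $D(z)$ over the $z\in L_3^3$ with $B(z)=pB$. Such a triple spans a totally isotropic subspace of $L_3/p$, of dimension $3-r$, say. Since $D$ has degree $24$, Lemma \ref{lat}(c) shows that its weight on the right is the number of Lagrangians containing this subspace. That number is $2\prod_{s=1}^r(1+p^s)$.

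On the left, the map $z:\Z^3\to L_3$ extends to $\Omega$ exactly when $p\Omega/p\Z^3$ lies in the $r$-dimensional kernel of $z$ modulo $p$. Passing to a basis of $\Omega$ multiplies $D$ by $p^{-8t}$. By \eqref{Tp} the weight is $2\sum_t\binom rt_p\,p^{t(t+1)/2}$. The two weights agree by Gauss's binomial theorem.
\end{proof}

\noindent\underline{Application:}\\
Let $\lambda(p)$ be the eigenvalue of $T(p)$ on $F_{12}$. By \eqref{theta} and Lemma \ref{eichler},
\[
2\lambda(p)f=p^{12}\big(T_1(p)+T_2(p)\big)f .
\]
Take the scalar product with $\phi$. Theorem \ref{eigen} and Lemma \ref{pos} give $2\lambda(p)=p^{12}(\ell_1+\ell_2)$, that is,
\begin{equation}\label{lambda}
\lambda(p)=a_\Delta(p)\big(a_{g_{20}}(p)+p^9+p^{10}\big).
\end{equation}

\section{The spinor $L$--function of $F_{12}$}
Let $\mu_0,\dots,\mu_3$ be the Satake parameters of $F_{12}$ at $p$. They are defined up to the Weyl group, which is generated by the permutations of $\mu_1,\mu_2,\mu_3$ and the substitutions $(\mu_0,\mu_r)\mapsto(\mu_0\mu_r,\mu_r^{-1})$. They satisfy
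\begin{equation}\label{sat}
\mu_0^2\mu_1\mu_2\mu_3=p^{30},\qquad \lambda(p)=\mu_0(1+\mu_1)(1+\mu_2)(1+\mu_3).
\end{equation}
The Euler factor of $L(s,F_{12})$ at $p$ is $\prod_\gamma(1-\gamma p^{-s})^{-1}$, where $\gamma$ runs over the eight numbers
\begin{equation}\label{eight}
\mu_0\prod_{r\in I}\mu_r,\qquad I\subset\{1,2,3\}.
\end{equation}
Write $a_\Delta(p)=p^{11/2}(\alpha+\alpha^{-1})$ and $a_{g_{20}}(p)=p^{19/2}(\beta+\beta^{-1})$. The Euler factor of $L(s,\Delta)$ is formed in the same way from the two numbers $p^{11/2}\alpha^{\pm1}$. That of $L(s,\Delta\otimes g_{20})$ is formed from the four numbers $p^{15}\alpha^{\pm1}\beta^{\pm1}$.

To find $\mu_1,\mu_2,\mu_3$ we need three equations. Two come from $\lambda(p)$ and $\ell_3$. The third comes from the case $m=p^2$ of Lemma \ref{count}.

\begin{lemma}\label{square}
We have $T_i(p^2)\phi=\big(\ell_i^2-(p+1)C-p^6+p^2\big)\phi$, where
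\[
C=(p+1)a_1a_2a_3+p^2(a_1^2+a_2^2+a_3^2)+p^4(p-1)^2 .
\]
\end{lemma}

\begin{proof}
Again take $i=1$, and use \eqref{unfold} with $m=p^2$. If $p\mid y$, then multiplication by $y/p$ is invertible over $\Z$. In that case $n(y,z)=0$, and $p^2\mid yz$ if and only if $p\mid z$. The same holds with $y$ and $z$ exchanged. Together with Lemma \ref{count}, this gives in all cases
\begin{align*}
n(y,z)={}&1+(p^2-1)[p\mid yz]+(p^4+p^3)[p^2\mid yz]\\
&-p^2[p\mid y]-p^2[p\mid z]-(p^4+p^3-p^2)[p\mid y][p\mid z],
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise. Therefore
\begin{align*}
T_1(p^2)\phi={}&\Phi(p^4,p^2,p^2)+(p^2-1)\Phi(p^2,p^2,p^2)+(p^4+p^3)\Phi(1,p^2,p^2)\\
&-p^2\Phi(p^2,1,p^2)-p^2\Phi(p^2,p^2,1)-(p^4+p^3-p^2)\phi .
\end{align*}
Only the second term is not covered by \eqref{prod}. Fix $x_1=w/p$ in $L_1(p^2)\setminus L_1(1)$. By Lemma \ref{lat}(c) with $m=p$, the two conditions $x_2\in L_2(pn)$ and $x_3\in L_3(pn)$ together say that $x_2\in L_2^w(n)$. Apply \eqref{hecke} to $L_2^w$ with $n=p$, and sum over $x_1$. We obtain
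\[
\Phi(p^2,p^2,p^2)-\Phi(1,p^2,p^2)=a_1\big(\Phi(p^2,p,p)-\Phi(1,p,p)\big),
\]
and so $\Phi(p^2,p^2,p^2)=(a_1a_2a_3-p^3)\phi$. Thus $\phi$ has the eigenvalue
\begin{multline*}
a_2^2a_3^2+(p^2-1)a_1a_2a_3+(p^4+p^3)a_1^2\\
-(p^3+p^2)(a_2^2+a_3^2)-p^7+p^5-p^4+p^2,
\end{multline*}
which is the stated expression expanded.
\end{proof}

We now state the two quoted results. Both concern the Hecke algebra of $\mathrm O(8)$ at $p$, acting on the even unimodular lattices of $V_3$. The Satake transform $\widehat T$ of an operator $T$ in this algebra is a Laurent polynomial in $Y_1,\dots,Y_4$.

First, let $\epsilon_1,\epsilon_2$ be the first two elementary symmetric functions of the eight quantities $Y_r^{\pm1}$. Let $T_{p,p}$ be the operator of neighbours with quotient $(\Z/p)^2$. By \cite[\S 6.2]{CL19},
\begin{gather*}
\widehat{T_3(p)}=p^3\epsilon_1,\qquad \widehat{T_{p,p}}=p^5\epsilon_2-(p^2+1)^2,\\
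T_3(p)^2=T_3(p^2)+(p+1)T_{p,p}+(p+1)(p^2+1)(p^3+1).
\end{gather*}
Consequently $\widehat{T_3(p^2)}=(p^3\epsilon_1)^2-(p+1)p^5\epsilon_2-p^6+p^2$.

Second, we use Rallis's form of the commutation relation (\cite{Ra82}, see \cite[\S 7.1]{CL19}). Consider a theta series of degree $3$, with pluriharmonic coefficients, of an even unimodular lattice of rank $8$. Applying $T$ to the lattice has the same effect as applying to the series the symplectic Hecke operator with Satake transform $\widehat T(Y_1,Y_2,Y_3,1)$. By \eqref{theta}, this means
\begin{equation}\label{rallis}
Tf=\widehat T(\mu_1,\mu_2,\mu_3,1)\,f .
\end{equation}

\begin{proof}[Proof of the Theorem]
Take the scalar product of \eqref{rallis} with $\phi$, for $T=T_3(p)$ and $T=T_3(p^2)$. By Theorem \ref{eigen} and Lemmas \ref{pos} and \ref{square}, we have $p^3\epsilon_1=\ell_3$ and $p^5\epsilon_2=C$ at the point $(\mu_1,\mu_2,\mu_3,1)$. Put
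\[
a=\alpha+\alpha^{-1},\qquad b=\beta+\beta^{-1},\qquad \rho=p^{1/2}+p^{-1/2}.
\]
Then $a_1=a_2=p^{3/2}a$ and $a_3=p^{3/2}b$. Our two equations and \eqref{lambda} become
\[
\epsilon_1=a^2+b\rho,\quad \epsilon_2=a^2b\rho+2a^2+b^2+\rho^2-4,\quad \lambda(p)=p^{15}a(b+\rho).
\]
For $t_r=\mu_r+2+\mu_r^{-1}$ we deduce, using \eqref{sat} in the last line,
\begin{align*}
t_1+t_2+t_3&=\epsilon_1+4=a^2+(b\rho+4),\\
t_1t_2+t_1t_3+t_2t_3&=\epsilon_2+2\epsilon_1+4=a^2(b\rho+4)+(b+\rho)^2,\\
t_1t_2t_3&=p^{-30}\lambda(p)^2=a^2(b+\rho)^2 .
\end{align*}
So the $t_r$ are the roots of $(t-a^2)\big(t^2-(b\rho+4)t+(b+\rho)^2\big)$. These roots are $\nu+2+\nu^{-1}$ for $\nu=\alpha^2$, $p^{1/2}\beta$ and $p^{1/2}\beta^{-1}$. Up to the Weyl group, and by \eqref{sat},
\begin{equation}\label{param}
(\mu_0,\mu_1,\mu_2,\mu_3)=\big(\pm p^{29/2}\alpha^{-1},\ \alpha^2,\ p^{1/2}\beta,\ p^{1/2}\beta^{-1}\big).
\end{equation}
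With these values \eqref{sat} gives $\lambda(p)=\pm p^{15}a(b+\rho)$. If $\lambda(p)\ne0$, the sign must therefore be $+$. If $\lambda(p)=0$, then $\mu_r=-1$ for some $r\ge1$. The corresponding Weyl substitution changes only the sign of $\mu_0$, so we may again take the sign $+$.

The numbers \eqref{eight} are now
\[
p^9\cdot p^{11/2}\alpha^{\pm1},\qquad p^{10}\cdot p^{11/2}\alpha^{\pm1},\qquad p^{15}\alpha^{\pm1}\beta^{\pm1}.
\]
Hence the two sides of \eqref{main} have the same Euler factor at every prime $p$.
\end{proof}

\subsection{Final remarks}
Formula \eqref{param} also gives Ikeda's result
\[
L(s,F_{12},\mathrm{st})=L(s,\Delta,\mathrm{st})\,L(s+9,g_{20})\,L(s+10,g_{20}).
\]
Conversely, that result implies \eqref{param}. If one assumes it, as Heim does, then Lemma \ref{square} and the two quoted results can be omitted.

Heim's proof \cite{He12} rests on the construction of the Ikeda lift \cite{Ik01}, on Ikeda's theorem about its pullback \cite{Ik06}, and on Hayashida's description of its Fourier--Jacobi coefficients. It also uses multiplicity one for $\mathrm{SL}_2$ and a numerical check that the pullback is nonzero. None of these is needed above. We have kept Heim's plan of proving \eqref{lambda} first, and his use of the Weyl group when $\lambda(p)=0$. His paper also discusses earlier work of Murakawa. Hayashida \cite{Ha13a,Ha13b} treats nonvanishing Miyawaki--Ikeda lifts of odd degree through generalized Maass relations for Ikeda lifts. Chenevier and Gan \cite{CG25} study spinor $L$--functions of general eigenforms of degree $3$ by means of triality, Arthur's classification and Galois representations. These papers contain results for other weights, which we do not reprove. Our argument uses that the three spaces of cusp forms involved have dimension one.

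The closest work in method is \cite[\S 5.4]{CL19}. There a single harmonic theta series of $E_8$ is transported by triality and yields a form of degree $4$. Our $\phi=h_1h_2$ is a product of two such transported functions, and $g_{20}$ enters through the third coordinate. The realization of $F_{12}$ as a theta series of $E_8$ goes back to \cite{Mi92}.

Finally, a relation between $\mathrm{Spin}(8)$ and triples of elliptic modular forms is known from the dual pair $\mathrm{SL}_2^3\times\mathrm{Spin}_8$ in $E_7$. It was studied by Weissman \cite{We06}; see Wang \cite{Wa26} for the local theory, including corrections to \cite{We06}. Theorem \ref{eigen} and Lemma \ref{square} can be regarded as an elementary instance of this correspondence, although their proofs make no use of it.

\end{document}
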